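\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\FF{\mathcal F}\def\EE{\mathcal E}\def\TT{\mathcal T}
\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\zr{\zeta_{\mathrm{rand}}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Second-order spectrum for the random zeta function]{Second-Order Integral Means Spectrum for the Random Riemann Zeta Function}
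\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duplantier, Gayrard and Saksman found the almost sure exponent of growth of the integral means of $|\zr^\beta|$ near the critical line. We determine the next order, almost surely and for all complex $\beta$ at once. For $|\beta|<2$ we prove an asymptotic formula with a power-saving error. For $|\beta|\ge2$ we find all the limit points of the exponent of the logarithmic correction. They depend on $\arg\beta$ through a random function $d$ with values in $[0,1]$, and each level set $\{d=a\}$ has Hausdorff dimension $a$. For fixed $|\beta|\geq 2$ we also give an exact integral test for the upper envelope. In particular, an almost sure asymptotic formula with a deterministic normalization exists if and only if $|\beta|<2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Integral means spectrum}
Let $(U_p)$ be independent uniform points of the unit circle, indexed by the primes. Bagchi's randomized zeta function \cite{Bag} is
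\[
\zr(s)=\exp\Big(-\sum_p\log(1-U_pp^{-s})\Big),\qquad \re s>\tfrac12 .
\]
The series defines $\log\zr$, and hence the complex powers of $\zr$. We write the distance to the critical line as $e^{-t}$ and study
\[
Z_t(\beta)=\int_0^1\big|\zr(\tfrac12+e^{-t}+ih)^\beta\big|\,dh,\qquad \beta\in\C,\quad t\to\infty .
\]
The main theorem of Duplantier, Gayrard and Saksman \cite{DGS} states that almost surely, for all $\beta\in\C$,
\begin{equation}\label{first}
Z_t(\beta)=e^{f(\beta)t+o(t)},\qquad
f(\beta)=\begin{cases}|\beta|^2/4,&|\beta|\le2,\\ |\beta|-1,&|\beta|\ge2.\end{cases}
\end{equation}
The function $f$ is the one proposed by Kraetzer for the universal spectrum of conformal maps. (For the recent disproof of that conjecture, which does not affect \eqref{first}, see \cite{OAI,BIPS}.) Our subject is the factor $e^{o(t)}$.

\subsection{Relation to multiplicative chaos}
For a \emph{fixed} exponent with $|\beta|\le2$, this factor is understood \emph{in probability}. Saksman and Webb \cite{SW} constructed the subcritical and critical chaos measures of the truncated Euler product. Gorodetsky and Wong \cite{GW1,GW2} treated approximations from the right of the critical line, and Hu, Kim and Kriechbaum \cite{HKK} unified and extended these results. It follows from this work that $e^{-f(\beta)t}Z_t(\beta)$ converges in $L^1$ for $|\beta|<2$, and that $\sqrt t\,e^{-t}Z_t(\beta)$ converges in probability for $|\beta|=2$. The factor $\sqrt t$ also governs Harper's estimates for low moments \cite{Har}. For $|\beta|>2$, the freezing scenario of Fyodorov and Keating \cite{FK} suggests a correction $t^{-3|\beta|/4}$, in accordance with the term $-\frac34\log t$ in the maximum of the field \cite{ABH}. These statements do not describe a single realization as $t\to\infty$, and they do not apply to uncountably many $\beta$ at once.

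\subsection{Relation to branching random walks}
For branching random walks, Biggins \cite{Big} proved almost sure convergence uniformly in the subcritical parameter. Hu and Shi \cite{HS} discovered that the logarithmic correction to the extremal position oscillates almost surely. A\"\i d\'ekon and Shi \cite{AS} and Hu \cite{Hu} refined this, the latter by integral tests. Our results for a fixed direction $\arg\beta$ are the analogues of these theorems.

When $\arg\beta$ varies, the natural comparison is with planar branching Brownian motion. There, about $\sqrt t$ directions compete at time $t$ \cite{Mal}, and the derivative martingale converges in almost every direction \cite{SBM}. The angular variation of its limit is studied in \cite{GMR}. We are not aware of a dimension spectrum such as the one below, even in that model.

\subsection{Statement of main results}

\begin{theorem}\label{thA}
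Almost surely there is a continuous function $M:\{|\beta|<2\}\to(0,\infty)$ such that, for every $r<2$ and some $c=c(r)>0$,
\[
\sup_{|\beta|\le r}\big|e^{-|\beta|^2t/4}Z_t(\beta)-M(\beta)\big|=O(e^{-ct}).
\]
\end{theorem}

For $|\beta|\ge2$ we define
\[
\kappa_t(\beta)=\frac{\log Z_t(\beta)-(|\beta|-1)t}{\log t},\qquad
\lambda(\beta)=\begin{cases}\frac12,&|\beta|=2,\\ \frac34|\beta|,&|\beta|>2,\end{cases}
\]
and for $\theta\in\R/2\pi\mathbb Z$,
\[
d(\theta)=4\liminf_{t\to\infty}\frac{t-\max_{h\in[0,1]}\re\big(e^{i\theta}\log\zr(\frac12+e^{-t}+ih)\big)}{\log t}.
\]

\begin{theorem}\label{thB}
Almost surely, the following hold.
\begin{itemize}
\item[(i)] We have $0\le d(\theta)\le1$ for every $\theta$. For every $\beta=|\beta|e^{i\theta}$ with $|\beta|\ge2$, the set of limit points of $\kappa_t(\beta)$ as $t\to\infty$ is the interval
\[
\big[-\lambda(\beta),\ -\tfrac14|\beta|\,d(\theta)\big].
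\]
\item[(ii)] For every $a\in[0,1]$ and every open arc $J$,
\[
\dim_{\mathrm H}\{\theta\in J: d(\theta)=a\}=a .
\]
The set $\{d=1\}$ has full Lebesgue measure, and $\{d=0\}$ contains a dense $G_\delta$ set.
\end{itemize}
For each fixed $\beta=|\beta|e^{i\theta}$ with $|\beta|\ge2$, we have $d(\theta)=1$ almost surely, and $\kappa_t(\beta)\to-\lambda(\beta)$ in probability.
\end{theorem}

Thus the freezing correction $t^{-\lambda(\beta)}$ gives the lower limit for every $\beta$ without exception. In contrast, $\kappa_t(\beta)$ has upper limit $0$ in a dense set of directions. For a fixed exponent, the upper envelope can be found exactly.

\begin{theorem}\label{thC}
Fix $\beta$ with $|\beta|\ge2$, and a nondecreasing function $g:[1,\infty)\to(0,\infty)$. Almost surely,
\[
\limsup_{t\to\infty}\Big(\frac{\sqrt t}{g(t)}\Big)^{|\beta|/2}e^{-(|\beta|-1)t}Z_t(\beta)=
\begin{cases}0&\text{if }\int_1^\infty\frac{dt}{t\,g(t)}<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}
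\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $\beta\in\C$. There exist deterministic $a_t>0$ such that $a_tZ_t(\beta)$ has almost surely a finite positive limit if and only if $|\beta|<2$.
\end{corollary}

In particular, the critical convergence in probability recalled above is not almost sure. For $|\beta|\ge2$, we determine the lower envelope only up to a factor $t^{o(1)}$, and we do not prove a limit law.

This article is organized as follows. Section \ref{S2} passes to a Gaussian analytic function and collects the probability estimates. The main one, Lemma \ref{high}, bounds moments of all orders of the critical mass under a barrier, and this is what allows us to treat every direction. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{thA}, \ref{thB} and \ref{thC}. We use neither \eqref{first} nor the convergence theorems quoted above.

\section{Preliminaries}\label{S2}

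\subsection{Notations and preliminary observations}
The positive constants $c,C$ may change from line to line. For a large parameter $T$ we put
\[
\ell=\log T,\qquad K=\ell^2,\qquad \rho=\ell^{7/8}.
\]
We write $A\lesssim A'$ for $A\le CK^CA'$. A quantity is \emph{negligible} if it is $O(T^{-p})$ for every $p$. An event is \emph{overwhelming} if its complement has negligible probability. Such bounds will be uniform in the other parameters, so we may intersect polynomially many overwhelming events. We set $\chi(v)=\min\{1,(1+v)_+\}$.

Let $B$ be a complex Brownian motion with $\E|B_u|^2=u$, and let
\[
\Phi(z)=2\int_1^\infty e^{-zu}\,\frac{dB_u}{\sqrt u}\quad(\re z>0),\qquad \Phi^\theta=\re(e^{i\theta}\Phi).
\]
The following coupling is a version of that of Saksman and Webb \cite{SW}, and we use their method of blocks.

\begin{lemma}\label{couple}
One can couple $(U_p)$ and $B$ so that, almost surely, $\EE(z)=\log\zr(\frac12+z)-\frac12\Phi(z)$ extends to a $C^1$ function on the square $0\le\re z,\im z\le1$.
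\end{lemma}

\begin{proof}
Let $u_j=j^{1/8}$ and $P_j=\{p:u_j<\log p\le u_{j+1}\}$. Put $S_j=\sum_{p\in P_j}U_pp^{-1/2}$ and $N_j=\int_{u_j}^{u_{j+1}}u^{-1/2}dB_u$. By the prime number theorem, their variances are $O(1/j)$ and differ by $O(e^{-c\sqrt{u_j}})$. Lindeberg's replacement argument, applied to a Lipschitz function mollified at scale $\delta$, bounds the Wasserstein distance from $S_j$ to the complex Gaussian of the same variance by $C\delta+C\delta^{-2}\sum_{P_j}p^{-3/2}$. Choosing $\delta=e^{-u_j/6}$, we can couple the blocks, independently for different $j$, so that $\E|S_j-N_j|\le Ce^{-c\sqrt{u_j}}$.

We work in the Sobolev space $H^3$ of the square, which embeds in $C^1$. There $\|e^{-zu}\|\le Cu^3$ and $\|e^{-zu}-e^{-zu'}\|\le Cu^3(u-u')$ for $1\le u'\le u$. Hence $\sum_j(S_j-N_j)e^{-zu_j}$ converges absolutely. The two series
\[
\sum_j\sum_{p\in P_j}\frac{U_p}{\sqrt p}(p^{-z}-e^{-zu_j}),\qquad \sum_j\int_{u_j}^{u_{j+1}}(e^{-zu}-e^{-zu_j})\frac{dB_u}{\sqrt u}
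\]
have independent centered terms with second moments $O(j^{-2})$, so they converge almost surely. So does $\sum_pU_p^2p^{-1-2z}$, and the higher prime powers converge absolutely. The function $\EE$ is a linear combination of these series and of the term $U_22^{-1/2-z}$.
\end{proof}

Define
\[
V^\theta_t(h)=2t-\Phi^\theta(e^{-t}+ih),\quad m_t(\theta)=\min_{[0,1]}V_t^\theta,\quad W_t(b,\theta)=e^t\int_0^1e^{-bV_t^\theta(h)}dh .
\]
By Lemma \ref{couple}, with a random implied constant,
\begin{equation}\label{reduce}
Z_t(2be^{i\theta})=e^{(2b-1)t+O(b)}\,W_t(b,\theta),\qquad d(\theta)=2\liminf_{t\to\infty}\frac{m_t(\theta)}{\log t}.
\end{equation}
The critical value is now $b=1$. An index $\nu\in\{\frac12,\frac32\}$ will distinguish
\[
W^{(1/2)}_t(\theta)=W_t(1,\theta)\quad\text{and}\quad W^{(3/2)}_t(\theta)=e^t\int_0^1e^{-V^\theta_t}\1_{\{V^\theta_t\le K\}}dh .
\]
For $b\ge1$, omitting $\theta$, we have
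\begin{equation}\label{interp}
W_t(b)\le e^{-(b-1)m_t}W_t(1),\qquad W_t(b)\le e^{-(b-1)m_t}W^{(3/2)}_t+e^{-(b-1)K}W_t(1).
\end{equation}

\subsection{Multiscale decomposition}
Fix $t\ge2$ and $\theta$, and put $n=\lceil t\rceil$ and $\eps=e^{-t}$. Let $J_k=[e^{k-1},e^k)$ for $1\le k<n$, and $J_n=[e^{n-1},\infty)$. The layers
\[
\xi_k(h)=2e^{i\theta}\int_{J_k}e^{-(\eps+ih)u}\frac{dB_u}{\sqrt u},\qquad \eta_k=\re\xi_k,
\]
are independent. Their variances $\varsigma_k^2=\Var\eta_k(h)$ lie in $[c,C]$, and $\sum_{j\le k}\varsigma_j^2=2k+O(1)$. Let $\FF_k$ be generated by the increments of $B$ on $[1,e^k]$. Set
\[
Y_k=\sum_{j\le k}(\varsigma_j^2-\eta_j),\qquad X_k=\exp\sum_{j\le k}(\eta_j-\varsigma_j^2/2).
\]
With deterministic constants, $X_k\asymp e^{k-Y_k}$ and $Y_n=V^\theta_t+O(1)$. Under the tilted law $\Q_h=X_n(h)\cdot\P$, the sequence $(Y_k(h))_k$ is a centered Gaussian walk with step variances $\varsigma_k^2$.

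Covariances are given by integrals of $e^{-wu}/u$. For $\re w>0$ and $1\le A\le A'\le\infty$, integration by parts gives
\begin{equation}\label{osc}
\Big|\int_A^{A'}e^{-wu}\frac{du}u\Big|\le\frac2{|w|A},\qquad \int_1^{A'}e^{-wu}\frac{du}{u}=\log\frac1{|w|}+O(1),
\end{equation}
the second formula being valid when $c/A'\le|w|\le C$.

Let $\Psi$ be a centered Gaussian harmonic function with variance at most $v$ on the $c\delta$-neighborhood of a box $D$ of diameter $O(\delta)$. The sub-mean value inequality for $e^{x\Psi/v}$ gives
\begin{equation}\label{box}
\P\big(\sup\nolimits_D\Psi>x\big)\le Ce^{-x^2/2v}\le Ce^{v/2-x}\qquad(x>0).
\end{equation}

\begin{lemma}\label{good}
There are overwhelming events $\Omega_T$ on which the following hold for all $\theta$ and all $t\in[0,3T]$.
\begin{itemize}
\item[(i)] We have $m_t(\theta)\ge-K$, and $|\Phi|+e^{-t}|\Phi'|\le CT$ at $e^{-t}+ih$ for $h\in[0,1]$. In particular, $V_t^\theta(h)$ is $CT$-Lipschitz in $(t,\theta)$.
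\item[(ii)] We have $m_t(\theta')\le m_t(\theta)+C$ for all $\theta'$ in some arc of length $T^{-1/2}$ with endpoint $\theta$.
\item[(iii)] If $t\ge T/2$ and $b\ge1$, then
\[
e^{-bm_t(\theta)}\le C_b\int_{t-1}^{t+1}W_s(b,\theta)\,ds+e^{-bt/2},\qquad
e^{-m_t(\theta)}\le C\int_{t-1}^{t+1}W^{(3/2)}_s(\theta)\,ds+Ce^{-K}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For each integer $0\le j\le4T$, cover $\{e^{-s}+ih:|s-j|\le\frac12,\ |h|\le2\}$ by $O(e^j)$ boxes of size $e^{-j}$. Apply \eqref{box} to $\Phi^\theta$, with $v=2j+C$ and $x=2j+K/2$, for $\lceil T\rceil$ equally spaced directions. With overwhelming probability we get $|\Phi(e^{-s}+ih)|\le2s+K$ on all these boxes. Only $O(1)$ boxes at each scale are near $h=0$ or $h=1$. Taking $x=5j/4$ there, we also get $V_s^\theta(h)\ge s/2$ for $T/2\le s\le3T$ and $\operatorname{dist}(h,\{0,1\})\le e^{-s}$. Let $\Omega_T$ be the event that both bounds hold.

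Cauchy's estimate gives (i). At a minimizing point, write $V_t^\theta=2t-|\Phi|\cos(\theta-\alpha)$. Moving $\theta$ toward $\alpha$ by at most $T^{-1/2}$ increases this by at most $|\Phi|/2T$, which proves (ii).

For (iii), we may assume that the minimizer $h$ is at distance more than $e^{-t}$ from $\{0,1\}$. Apply the sub-mean value inequality to $e^{b\Phi^\theta}$ on the disc of radius $e^{-t}/2$ around $e^{-t}+ih$. This disc has bounded measure for $e^s\,ds\,dh$, so for $b=1$ the part where $V>K$ contributes $O(e^{-K})$.
\end{proof}

\subsection{Key probability estimates}
We state six lemmas and then prove them. The first consists of ballot estimates of a standard kind, going back to Bramson \cite{Bra}.

\begin{lemma}\label{ballot}
Let $S$ be a centered Gaussian walk with step variances in $[c,C]$. Let $m\ge1$, $x,v\ge0$ and $y\in\R$.
\begin{itemize}
\item[(a)] $\P\big(S_j\ge-x-3\log(j+1)\text{ for }j\le m\big)\le C(1+x)m^{-1/2}$.
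\item[(b)] The probability that $S_j\ge-x$ for $j\le m/3$, that $S_j\ge y$ for $2m/3\le j\le m$, and that $S_m\in[y+v,y+v+1]$, is at most $C(1+x)(1+v)m^{-3/2}$.
\item[(c)] There is $C_0$ such that, for large $n$, for $0\le y\le2\log n$, and for
\begin{equation}\label{curve}
\gamma_k=\min(k,n-k)^{1/10}-C_0+y\1_{\{k>n/2\}},
\end{equation}
the event $\{S_k\ge\gamma_k\text{ for }k\le n\}$ has probability at least $cn^{-1/2}$. Its intersection with $\{S_n\le y+1\}$ has probability at least $cn^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{poinc}
Let $F(h,x)$ be deterministic and locally Lipschitz in $x$, with $|\partial_xF(h,x)|\le a(h)e^{2|x|}$. For $p\ge2$ and $1\le k\le n$,
\[
\Big\|\int_0^1\big(F(h,\eta_k(h))-\E F(h,\eta_k(h))\big)dh\Big\|_p^2\le C_p\,e^{-k}\int_0^1a(h)^2dh .
\]
\end{lemma}

For the next two lemmas, let $t\in[T/2,3T]$, and let $(f_k)_{0\le k\le n}$ be deterministic with $f_0=0$ and $|f_k|\le2K$. Put $G^{(1/2)}=1$, $G^{(3/2)}(v)=\chi(2K-v)$, and
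\[
\Pi_k=\prod_{j=1}^k\chi(Y_j-f_j),\qquad A_t^{(\nu)}(\theta)=\int_0^1X_n\Pi_nG^{(\nu)}(Y_n)\,dh,
\]
\[
\omega_k=(n-k+1)^{-\nu},\qquad \Lambda_m=\max_{0\le k\le m}\omega_ke^{-f_k}.
\]

\begin{lemma}\label{high}
For each fixed $p\ge2$, we have $\|A_t^{(\nu)}\|_p\lesssim\Lambda_n$, and $\|\E[A^{(\nu)}_t|\FF_m]\|_p\lesssim\Lambda_m$ for $0\le m<n$.
\end{lemma}

\begin{lemma}\label{transfer}
There is a random variable $R_t(\theta)\ge0$ with negligible mean and the following property. Suppose that $\Omega_T$ holds, that $m_k(\theta)\ge f_k+\rho$ for $1\le k<n$, and that $m_t(\theta)\ge f_n+\rho$. Then
\[
W_t^{(\nu)}(\theta')\le C\big(A_t^{(\nu)}(\theta)+R_t(\theta)\big)\qquad\text{whenever }|\theta'-\theta|\le T^{-2}.
\]
\end{lemma}

For the lower bounds, take $t$ large and $0\le y\le2\log t$. Let $\Gamma(h)$ be the event that
\[
Y_k(h)\ge\gamma_k\quad\text{and}\quad\Big|\sum_{j\le k}\im\xi_j(h)\Big|\le\sqrt n\qquad\text{for all }k\le n,
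\]
and, if $\nu=\frac32$, that also $Y_n(h)\le y+1$. Put $I(t,\theta,y)=e^y\int_0^1X_n\1_{\Gamma(h)}dh$.

\begin{lemma}\label{two}
We have $\E I(t,\theta,y)\ge ce^yt^{-\nu}$. If $t\le t'$ and $|\theta-\theta'|\le1$, then
\[
\E\big[I(t,\theta,y)I(t',\theta',y')\big]\le \frac{Ce^{y+y'}}{(tt')^{\nu}}+Ce^{y}e^{-\frac12(t'-t)^{1/10}}\min\big\{t^{-\nu},e^{-ct(\theta-\theta')^2}\big\}.
\]
\end{lemma}

\begin{lemma}\label{amp}
{\rm(a)} For given $t\in[T,2T]$ and $\theta$, the event $W_t(1,\theta)\ge T^{-1/2}e^{-5\rho}$ is overwhelming.

{\rm(b)} Let $\TT\subset[T,2T]$ be $1$-separated, and let $\Theta$ be a $\frac12T^{-1/2}$-separated subset of an arc of length $1$. Suppose that $0\le y\le\frac32\ell$ and $e^y|\TT||\Theta|\ge T^{3/2}$. Then, with overwhelming probability,
\[
\sum_{t\in\TT}\sum_{\theta\in\Theta}e^t\Leb\{h\in[0,1]:V_t^\theta(h)\le y+5\rho\}\ge c .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ballot}]
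(a) Let $\tau$ be the first time at which the condition fails. Gaussian overshoots have bounded conditional mean, so optional stopping gives
\[
\E[(S_m)_+;\tau>m]\le C+x+3\,\E\log(1+\tau\wedge m).
\]
By Harris' inequality, the left side is at least $c\sqrt m\,\P(\tau>m)$. This first gives $\P(\tau>m)\le C(1+x)m^{-1/3}$, hence $\E\log(1+\tau)\le C(1+x)$. Substituting this back proves (a).

(b) Apply (a) to the first third of the increments and to the time-reversed last third. The sum of the remaining increments has density at most $Cm^{-1/2}$.

(c) Embed $S$ in a Brownian motion, and split time at the indices $\lfloor n/3\rfloor$ and $\lceil2n/3\rceil$. Brownian motion started at $C_0$ and killed at $0$ is a Doob transform of the three-dimensional Bessel process $\mathcal R$, with density $C_0/\mathcal R_s$. By the Dvoretzky--Erd\H os test, $\inf_s\mathcal R_s/s^{1/10}>0$ almost surely. By scaling, for large $C_0$ the process $\mathcal R$ stays above $Cs^{1/10}$ with probability at least $3/4$. With probability at least $1/2$, it is also of order $\sqrt n$ at the end of the first piece. So, with probability at least $cn^{-1/2}$, the first piece respects the barrier and ends at height $\asymp\sqrt n$.

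From there the path stays above $n^{1/10}+y$ with probability at least $c$, which proves the first bound. For the second, apply the same estimate to the reversed last piece, started at any point of $[y,y+1]$. By reflection, the middle piece, killed at $n^{1/10}+y$, has transition density at least $cn^{-1/2}$ between heights of order $\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poinc}]
For real $\varphi\in L^2[0,1]$, Plancherel's theorem gives
\[
\Var\int\varphi\eta_k=2\int_{J_k}|\widehat\varphi(u)|^2e^{-2\eps u}\frac{du}u\le Ce^{-k}\|\varphi\|_2^2 .
\]
So the Gaussian gradient of $H=\int F(h,\eta_k(h))dh$ satisfies $|\nabla H|^2\le Ce^{-k}\int a^2e^{4|\eta_k|}dh$. Now use the Gaussian Poincar\'e inequality $\|H-\E H\|_p\le C_p\||\nabla H|\|_p$ (see \cite{Pis}) and Minkowski's inequality in $L^{p/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
We consider a class of functionals which is stable under taking quadratic variations. Let
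\[
A=\sum_{j=1}^n\int_0^1X_j\Pi_jG_j(Y_j)\,dh,\qquad
u_k(v)=\sum_{j>k}\E_{\Q_h}\Big[G_j(Y_j)\prod_{k<i\le j}\chi(Y_i-f_i)\,\Big|\,Y_k=v\Big],
\]
where $G_j\ge0$. Call $A$ \emph{admissible} if $G_k+|G_k'|\lesssim\omega_k$ and $u_k(v)\lesssim\omega_k(1+|v|)$ on $[f_k-1,\infty)$, for all $k$. By Lemma \ref{ballot}(a,b), with the constant barrier $-2K-1$, the functional $A_t^{(\nu)}$ is admissible. So is
\[
A^*_m=\sum_{1\le j<m}\omega_j\int_0^1X_j\Pi_je^{-(Y_j-f_j)/2}dh .
\]
Indeed, summing Lemma \ref{ballot}(b) over the endpoint gives, for this functional,
\[
u_k(v)\lesssim(1+|v|)\sum_{j=k+1}^n\omega_j(j-k)^{-3/2}\le C\omega_k(1+|v|).
\]

Let $A$ be admissible, and put $\mathcal M_k=\E[A|\FF_k]$ for $k<n$ and $\mathcal M_n=A$. Set $w_k=\chi(\cdot-f_k)(G_k+u_k)$. Then $u_{k-1}$ is the convolution of $w_k$ with a Gaussian density of variance $\varsigma_k^2$. It follows that $|w_k(v)|+|w_k'(v)|\lesssim\omega_k(1+|v|)$ on $\R$. The increment $\Delta_k=\mathcal M_k-\mathcal M_{k-1}$ is obtained by centering, conditionally on $\FF_{k-1}$, the integral
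\[
\int_0^1X_{k-1}\Pi_{k-1}\,e^{\eta_k-\varsigma_k^2/2}\,w_k(Y_{k-1}+\varsigma_k^2-\eta_k)\,dh .
\]
Lemma \ref{poinc}, applied conditionally, gives
\[
\E\big[|\Delta_k|^p\,\big|\,\FF_{k-1}\big]^{2/p}\lesssim Q_k:=e^{-k}\omega_k^2\int_0^1X_{k-1}^2\Pi_{k-1}^2(1+|Y_{k-1}|)^2dh .
\]
We have $e^{-k}X_{k-1}\le Ce^{-Y_{k-1}}$, and $Y_{k-1}-f_{k-1}\ge-1$ wherever $\Pi_{k-1}>0$. Therefore
\[
Q_k\lesssim\omega_{k-1}e^{-f_{k-1}}\cdot\omega_{k-1}\int_0^1X_{k-1}\Pi_{k-1}e^{-(Y_{k-1}-f_{k-1})/2}dh,
\]
and so $\sum_{k\le m}Q_k\lesssim\Lambda_m(\Lambda_m+A_m^*)$.

The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur} states that
\[
\Big\|\sum\Delta_k\Big\|_p\le C_p\Big\|\sum\E[\Delta_k^2|\FF_{k-1}]\Big\|_{p/2}^{1/2}+C_p\Big(\sum\E|\Delta_k|^p\Big)^{1/p}.
\]
Both terms are $\lesssim\|\sum Q_k\|_{p/2}^{1/2}$. Since $\mathcal M_0=u_0(0)\lesssim\omega_0\le\Lambda_m$, we obtain
\begin{equation}\label{self}
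\|\mathcal M_m\|_p\lesssim\Lambda_m+\big(\Lambda_m\|A_m^*\|_p\big)^{1/2}.
\end{equation}
First take $A=A_m^*$. Then $\mathcal M_m=A_m^*$, whose moments are finite, so \eqref{self} gives $\|A_m^*\|_p\lesssim\Lambda_m$. Taking $A=A_t^{(\nu)}$ in \eqref{self} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $R_t(\theta)=\int_0^1X_n\1\{\max_{1\le k<n}|Y_k-V_k^\theta|>\rho\}\,dh$. Up to a bounded constant, $Y_k(h)-V_k^\theta(h)$ is the real part of a Wiener integral against $u^{-1/2}dB_u$, with kernel bounded by $C\min\{ue^{-k},e^{-ue^{-k}}\}$. Its variance, and its covariance with $\sum_j\eta_j(h)$, are therefore bounded. So it has bounded mean and variance under $\Q_h$, and $\E R_t\le CTe^{-c\rho^2}$ is negligible.

Under the hypotheses, $\Pi_n(h)=1$ at every $h$ not counted in $R_t$. Moreover $Y_n=V_t^{\theta'}+O(1)$ by Lemma \ref{good}(i). Hence $e^{t-V_t^{\theta'}}\le CX_n$, and $G^{(3/2)}(Y_n)=1$ wherever $V_t^{\theta'}\le K$.
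\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Under $\Q_h$, the walk $\sum_{j\le k}\im\xi_j(h)$ is centered and independent of $Y(h)$. It stays in $[-\sqrt n,\sqrt n]$ with probability at least $c$. The first bound thus follows from Lemma \ref{ballot}(c).

Primes will denote quantities attached to $(t',\theta',y',h')$. Put
\[
r=\min\{n,\lfloor\log(1/|h-h'|)\rfloor\},\qquad w=\eps+\eps'+i(h-h').
\]
Then $|w|\asymp e^{-r}$, and the pairs $(h,h')$ with a given $r$ have measure at most $2e^{-r}$. By \eqref{osc}, $\Cov(\eta_i,\eta_j')$ vanishes unless $i=j$ or $i=n<j$, and it is $O(e^{r-j})$ in these cases. Consequently $X_nX'_{n'}/X_r'$ has mean $\asymp1$. Let $\widetilde\Q$ be the law tilted by this variable. On $\Gamma'$ we have $X_r'\le Ce^{r-\gamma'_r}$, so
\begin{equation}\label{sumr}
\E[II']\le Ce^{y+y'}\sum_{r=0}^ne^{-\gamma_r'}\sup\widetilde\Q(\Gamma\cap\Gamma'),
\end{equation}
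where the supremum is over the pairs with the given $r$. Tilting does not change covariances. Under $\widetilde\Q$, the means of $Y_k$ and of $Y'_k-Y'_r$ (for $k\ge r$) are $O(1)$, and the mean of $Y_r'$ is $O(1+r)$.

\emph{The case $r\le n'/2$.} Put $r_1=r+C_1$, with $C_1$ a large integer. Suppose first that $r_1\le n/2$. The increments of both walks with index $j>r_1$ are independent of $\FF_{r_1}$. Let $\Sigma$ be their joint covariance matrix, and $D$ its diagonal. By diagonal dominance, $D(1-\delta)\le\Sigma\le D(1+\delta)$, where $\delta$ is diagonal with entries $Ce^{r-j}\le\frac12$. These entries have a bounded sum. Hence the Gaussian density with covariance $\Sigma$ is at most $C$ times the one with covariance $D(1+\delta)$, under which the two walks are independent. Lemma \ref{ballot}(a,b) bounds the conditional probability of $\Gamma\cap\Gamma'$ by
\[
C(1+|Y_{r_1}|)(1+|Y'_{r_1}|)(tt')^{-\nu}.
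\]
If $r_1>n/2$, we use only the second walk, together with $1\le C(1+r)^{3/2}t^{-\nu}$. In both cases $\widetilde\Q(\Gamma\cap\Gamma')\le C(1+r)^3(tt')^{-\nu}$. Since $\gamma_r'=r^{1/10}-C_0$, these terms of \eqref{sumr} give the first term of the claimed bound.

\emph{The case $r>n'/2$.} Lemma \ref{ballot} gives $\widetilde\Q(\Gamma)\le Ct^{-\nu}$. By \eqref{osc}, the Gaussian variable $\sum_{j\le r}\im\xi'_j$ has mean $2r\sin(\theta'-\theta)+O(1)$ under $\widetilde\Q$, and variance $O(n')$. Hence $\widetilde\Q(\Gamma')\le Ce^{-ct(\theta-\theta')^2}$. Finally $\gamma_r'=(n'-r)^{1/10}-C_0+y'$, and summing over $r\le n$ gives the second term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{amp}]
In case (a), take $\nu=\frac12$, $\TT=\{t\}$, $\Theta=\{\theta\}$, $y=\ell/2$ and $\varphi(v)=e^{y-v}$. In case (b), take $\nu=\frac32$ and $\varphi(v)=\chi(y+C_2-v)$, with $C_2$ a large constant. In both cases $\varphi$ is continuous and nonincreasing, and $\mu:=e^y|\TT||\Theta|T^{-\nu}\ge1$. Put $s=\sqrt\ell$ and
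\[
H=\sum_{t\in\TT-s}\sum_{\theta\in\Theta}e^t\int_0^1\varphi(V_t^\theta)\,dh,\qquad N=\sum_{t\in\TT-s}\sum_{\theta\in\Theta}I(t,\theta,y).
\]
Then $H\ge cN$. Lemma \ref{two} gives $\E N\ge c\mu$ and $\E N^2\le C\mu^2+C\sqrt\ell\,\mu$. By the Paley--Zygmund inequality, $\P(H\ge c_1)\ge c/\ell$ for some $c_1>0$.

We amplify this by a Gaussian comparison with sprinkling; compare \cite{Mui}. Write $\Phi(z)=\Phi_{\rm low}(z)+\widehat\Phi(e^sz)$, where $\Phi_{\rm low}$ is the part of the integral over $[1,e^s]$. Then $\widehat\Phi$ has the law of $\Phi$. By \eqref{box}, applied to $O(e^{2s})$ boxes with $v=Cs$, the event that $|\Phi_{\rm low}|\le\rho$ on the unit square is overwhelming. On this event, with the obvious notation,
\begin{equation}\label{scale}
V_t^\theta(h)\le\widehat V^\theta_{t-s}(e^sh)+2\rho .
\end{equation}

Consider the $q=\lfloor e^s/2\rfloor$ blocks $2i\le\im z\le2i+1$, for $0\le i<q$. By \eqref{osc}, the covariance of $\widehat\Phi^\theta$ and $\widehat\Phi^{\theta'}$ at points of different blocks is at most $4$. Let $N_*,N_0,N_1,\dots$ be independent centered Gaussians of variance $4$, independent of everything else. We compare two fields. On block $i$, the first is $\widehat\Phi^\theta+N_i$. The second is $\Phi_i^\theta+N_*$, where the $\Phi_i$ are independent copies of $\Phi$. The covariances agree within blocks, and across blocks they are larger for the second field.

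Take a product over the blocks of smooth nonnegative nonincreasing functions, each depending on finitely many values in its own block. Its mixed derivatives across blocks are nonnegative. By Gaussian interpolation, as in Slepian's lemma, its expectation is larger for the second field. By Riemann sums and monotone limits, the same comparison holds for the event that, after raising the field by $\rho$, the functional $H$ is less than $c_1$ on every block. For the second field, this event has probability at most
\[
\P(N_*<-\rho)+(1-c/\ell)^q,
\]
which is negligible. The event $\max_iN_i\le\rho$ is overwhelming too. So, with overwhelming probability, the functional $H$ of $\widehat\Phi^\theta+2\rho$ is at least $c_1$ on some block. By \eqref{scale} and a change of variables,
\[
\sum_{t\in\TT}\sum_{\theta\in\Theta}e^t\int_0^1\varphi(V_t^\theta-4\rho)\,dh\ge c_1 .
\]
This implies both statements.
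\end{proof}

\section{Proof of Theorem \ref{thA}}\label{S3}

Fix $b_0<1$, and let $\beta=2be^{i\theta}$ with $0\le b\le b_0$. Put
\[
X_k^{(b)}=\exp\sum_{j\le k}\big(b\eta_j-\tfrac12b^2\varsigma_j^2\big),\qquad M_t(\beta,x)=\int_0^xX_n^{(b)}dh,\qquad \|F\|_*=|F(1)|+\int_0^1|F|.
\]

\subsection{Convergence in mean}
We use a truncation at thick points, in the spirit of \cite{Ber}. Choose $\alpha\in(b_0^2,1)$. The $k$th martingale increment of $M_t(\beta,x)$ is
\[
\int_0^xX^{(b)}_{k-1}\big(e^{b\eta_k-b^2\varsigma_k^2/2}-1\big)dh .
\]
By Lemma \ref{poinc}, the part where $X^{(b)}_{k-1}\le e^{\alpha k}$ has second moment at most $Ce^{(\alpha-1)k}$. For small $\delta>0$, the other part has $L^1$ norm at most
\[
2e^{-\delta\alpha k}\,\E\big(X_{k-1}^{(b)}\big)^{1+\delta}\le Ce^{-\delta\alpha k+\delta(1+\delta)b^2k}\le Ce^{-ck}.
\]
Let $t\le t'\le t+1$ and $m=\lfloor t/2\rfloor$. It follows that $M_t(\beta,x)$ and $M_{t'}(\beta,x)$ are within $Ce^{-ct}$ in $L^1$ of their conditional expectations given $\FF_m$.

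These conditional expectations are integrals of normalized exponentials of two Gaussians whose difference has variance $O(e^{2m-2t})$. The $L^1$ distance between two such exponentials is at most the standard deviation of the difference. Therefore, for some $c_0=c_0(b_0)>0$,
\begin{equation}\label{L1}
\E\|M_{t'}(\beta,\cdot)-M_t(\beta,\cdot)\|_*\le Ce^{-c_0t}.
\end{equation}

\subsection{Uniform almost sure convergence}
Let $j$ be a large integer and $D_j=[j,j+1]\times\{|\beta|\le2b_0\}$. On $\Omega_j$, the function $\log X_n^{(b)}(h)$ is $Cj$-Lipschitz in $(t,\beta)\in D_j$. We apply Markov's inequality and the Borel--Cantelli lemma twice. A grid of mesh $1/j$ first gives $\sup_{D_j}M_t(\beta,1)\le Cj^5$ for large $j$. Then \eqref{L1}, at the threshold $e^{-c_0j/2}$ on a grid of mesh $e^{-c_0j/10}$, gives
\[
\sup_{D_j}\|M_t(\beta,\cdot)-M_j(\beta,\cdot)\|_*\le Cj^6e^{-c_0j/10}
\]
for large $j$. So $M_t(\beta,\cdot)$ converges in $\|\cdot\|_*$, exponentially fast and uniformly in $\beta$, to a limit $M_\infty(\beta,\cdot)$ which is continuous in $\beta$. Letting $b_0\uparrow1$ along a sequence, we cover the open disc.

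\subsection{Positivity and conclusion}
Changing $B$ on a bounded interval changes $\Phi$ by a function which is bounded on the unit square. So, for fixed $\beta$, the event $\{M_\infty(\beta,1)>0\}$ is a tail event for the increments of $B$. By \eqref{L1} we have $\E M_\infty(\beta,1)=1$, and the event has probability one.

Thus, almost surely, the convex functions
\[
\beta\mapsto t^{-1}\log\int_0^1e^{\re(\beta\Phi(e^{-t}+ih))/2}dh
\]
converge to $|\beta|^2/4$ on a countable dense subset of the disc, and hence on the whole disc. That is, $M_t(\beta,1)=e^{o(t)}$ for every $|\beta|<2$. Since the convergence is exponentially fast, $M_\infty(\beta,1)$ vanishes for no such $\beta$.

Finally, $\sum_{j\le n}\varsigma_j^2=2t+c_*+O(e^{-t})$ for a constant $c_*$. By Lemma \ref{couple},
\[
e^{-|\beta|^2t/4}Z_t(\beta)=\big(1+O(e^{-t})\big)\,e^{c_*|\beta|^2/8}\int_0^1e^{\re(\beta\EE(ih))}\,M_t(\beta,dh).
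\]
The weight is $C^1$, so an integration by parts shows that the right side converges at an exponential rate. The weight is bounded below, so the limit is positive. \qed

\section{Proof of Theorem \ref{thB}}\label{S4}

\subsection{Preparatory tools}
In almost sure statements, $T$ runs over the powers of $2$. A \emph{net} is an equally spaced set of times or directions with mesh between $T^{-2}/2$ and $T^{-2}$. On $\Omega_T$, moving $(t,\theta)$ to the nearest net point changes $V_t^\theta$ by at most $1$. Let $\Theta_T$ be the coarser grid of $\lceil2\pi\sqrt T\rceil$ equally spaced directions, and put
\[
m_T^*(\theta)=\min_{t\in[T,2T]}m_t(\theta).
\]

\begin{proposition}\label{low}
Almost surely, for all large $T$, all $t\in[T,2T]$, all $\theta$ and all $b\ge1$,
\[
W_t(1,\theta)\ge T^{-1/2}e^{-6\rho},\qquad W_t(b,\theta)\ge cT^{-3b/2}e^{-6b\rho},\qquad m_T^*(\theta)\le\tfrac12\ell+6\rho .
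\]
Moreover, for every $1\le i\le\sqrt T$, any $i$ consecutive points of $\Theta_T$ include an endpoint of an arc of length $T^{-1/2}$ on which $m_T^*\le\log(\sqrt T/i)+6\rho$.
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{amp}(a) on a net. For the second, use Lemma \ref{amp}(b) on a net, with $\TT$ and $\Theta$ singletons and $y=\frac32\ell$. For the third, let $\TT$ consist of the integers in $[T,2T]$, let $\Theta$ be a single net direction, and take $y=\frac12\ell$. For the last statement, take the same $\TT$, let $\Theta$ be the $i$ given points, take $y=\log(\sqrt T/i)$, and use Lemma \ref{good}(ii). Only polynomially many overwhelming events are involved.
\end{proof}

\begin{proposition}\label{cover}
Almost surely, $\dim_{\mathrm H}\{d<a\}\le a$ for every $a\in(0,1]$, and for each $\delta>0$ and all large $T$,
\begin{equation}\label{floor}
m_s(\theta)\ge-\delta\ell\qquad\text{for all }s\in[0,3T]\text{ and all }\theta .
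\end{equation}
In particular $d\ge0$ everywhere. For each fixed $\theta$, almost surely $d(\theta)\ge1$.
\end{proposition}

\begin{proof}
Take $f_k=-2K$ for $k\ge1$. The hypotheses of Lemma \ref{transfer} hold on $\Omega_T$, so Lemma \ref{high} with $m=0$ gives
\begin{equation}\label{mean}
\E\big[W_s^{(\nu)}(\theta);\Omega_T\big]\lesssim T^{-\nu}\qquad(T/2\le s\le3T).
\end{equation}
Integrating over $s\in[T-1,2T+1]$ and using Lemma \ref{good}(iii), we obtain
\[
\P\big(m_T^*(\theta)\le y,\ \Omega_T\big)\lesssim e^yT^{-1/2}\qquad(y\le\ell).
\]
With $y=(\frac12-\delta)\ell$ this is summable in $T$, which proves the last claim.

Next fix rational numbers $a\le1$ and $\delta>0$. By Markov's inequality and the Borel--Cantelli lemma, for large $T$ at most $T^{a/2+\delta}$ points of $\Theta_T$ satisfy $m_T^*\le a\ell/2+C$. By Lemma \ref{good}(ii), the set $\{m_T^*\le a\ell/2\}$ lies within distance $T^{-1/2}$ of these points.

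For $a<0$ and small $\delta$, this set is therefore empty for large $T$. Since $V$ is bounded on bounded time intervals, \eqref{floor} follows. For $a>0$, every $\theta$ with $d(\theta)<a$ belongs to this set for infinitely many $T$. The resulting covers give $\dim_{\mathrm H}\{d<a\}\le a+2\delta$. Monotonicity extends the bound to all real $a$.
\end{proof}

\begin{proposition}\label{up}
Almost surely, for all $\theta$ and all $b\ge1$,
\begin{equation}\label{ls}
\limsup_{t\to\infty}\frac{\log W_t(b,\theta)}{\log t}=-\frac{b\,d(\theta)}2 .
\end{equation}
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from Lemma \ref{good}(iii) and \eqref{reduce}. By \eqref{interp}, it is enough to prove $\le$ for $b=1$. We know from the last two propositions that $0\le d\le1$.

Fix rational numbers $a\in[0,1]$ and $\delta>0$, and take
\[
f_k=-2\delta\ell\quad(1\le k<T/2),\qquad f_k=(a/2-2\delta)\ell\quad(k\ge T/2).
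\]
For $t\in[T,2T]$ and $\nu=\frac12$ we have $\Lambda_n\le CT^{-a/2+2\delta}$. Apply Lemma \ref{high} with $p$ large. Almost surely, for large $T$, we have $A_t^{(1/2)}+R_t\le T^{-a/2+3\delta}$ at all net points $(t,\theta)$ with $t\in[T,2T]$.

Now let $\theta$ be any direction with $d(\theta)\ge a$. By \eqref{floor} and the definition of $d$, the hypotheses of Lemma \ref{transfer} hold at the nearest net direction for all large $T$. Hence $W_t(1,\theta)\le CT^{-a/2+3\delta}$ on $[T,2T]$. Let $\delta\downarrow0$ and $a\uparrow d(\theta)$.
\end{proof}

The last tool shows that no direction is atypical at all large times.

\begin{proposition}\label{times}
Let $\delta>0$ and $\nu\in\{\frac12,\frac32\}$. Almost surely, for all large $T$ and every $\theta$, there is $t\in[T,2T]$ such that
\[
\int_{t-2}^{t+2}W_s^{(\nu)}(\theta)\,ds\le CT^{-\nu+4\delta}.
\]
\end{proposition}

\begin{proof}
Take $f_k=-2\delta\ell$ for $k\ge1$, and fix an integer $q>3/\delta$. For $1\le j\le q+1$, put
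\[
t_j=T+\frac{jT}{q+1},\qquad k_j=\Big\lfloor t_j-\frac T{2q+2}\Big\rfloor .
\]
For a net direction $\theta$ and $j\le q$, let $A_j=\int_{t_j-2}^{t_j+2}A_s^{(\nu)}(\theta)\,ds$. By Lemma \ref{high}, $\|\E[A_j|\FF_{k_j}]\|_p\lesssim T^{-\nu+2\delta}$ for every $p$. So the event
\[
D_j=\big\{\E[A_j|\FF_{k_j}]\le T^{-\nu+3\delta}\big\}
\]
is overwhelming.

Put $\widetilde A_j=\E[A_j|\FF_{k_{j+1}}]$. For $|s-t_j|\le2$, resampling the increments of $B$ beyond $e^{k_{j+1}}$ changes only the last layer $\eta_n$, and changes it by a Gaussian of variance $O(\exp(-e^{cT}))$. The derivative in $\eta_n$ of the integrand of $A_s^{(\nu)}$ is at most $CX_{n-1}e^{|\eta_n|}$. Hence $\E|A_j-\widetilde A_j|$ is negligible.

The event $D_j'=D_j\cap\{\widetilde A_j>T^{-\nu+4\delta}\}$ belongs to $\FF_{k_{j+1}}$, and $\P(D_j'|\FF_{k_j})\le T^{-\delta}$ by Markov's inequality. Thus $\P(\bigcap_{j\le q}D_j')\le T^{-3}$. There are $O(T^2)$ net directions. So almost surely, for large $T$, each net direction has an index $j$ with
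\[
A_j+\int_{t_j-2}^{t_j+2}R_s\,ds\le3T^{-\nu+4\delta}.
\]
We conclude by \eqref{floor} and Lemma \ref{transfer}.
\end{proof}

\subsection{Proof of part (i)}
We have seen that $0\le d\le1$. By \eqref{reduce}, $\kappa_t(2be^{i\theta})=\log W_t(b,\theta)/\log t+o(1)$. The upper limit is given by \eqref{ls}. The lower limit is at least $-\lambda(\beta)$ by Proposition \ref{low}.

For $b=1$, the reverse inequality follows from Proposition \ref{times} with $\nu=\frac12$. For $b>1$, take $\nu=\frac32$ and let $t$ be given by that proposition. Lemma \ref{good}(iii) gives $e^{-m_s(\theta)}\le CT^{-3/2+4\delta}$ for all $|s-t|\le1$. For some such $s$, we also have $W_s^{(3/2)}(\theta)\le CT^{-3/2+4\delta}$. By \eqref{ls}, $W_s(1,\theta)\le T$ for large $T$. The second inequality in \eqref{interp} now gives
\[
W_s(b,\theta)\le C_bT^{-b(3/2-4\delta)}.
\]
Letting $\delta\downarrow0$ along a sequence, we see that the lower limit equals $-\lambda(\beta)$. Since $t\mapsto\kappa_t(\beta)$ is continuous, its limit points fill the interval.

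For fixed $\theta$, Propositions \ref{low} and \ref{cover} give $d(\theta)=1$ almost surely. Take $T=t$ in \eqref{mean} and use Lemma \ref{good}(iii). With probability tending to one, $W_t(1,\theta)\le t^{-1/2+\delta}$, and both $W_t^{(3/2)}(\theta)$ and $e^{-m_t(\theta)}$ are at most $t^{-3/2+\delta}$. Together with \eqref{interp} and Proposition \ref{low}, this proves the convergence in probability. \qed

\subsection{Proof of part (ii)}
The exceptional sets are limsup random fractals in the sense of \cite{KPX}. We use the following case of the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV}. Let $0<a<1$, and consider arcs with centers $x_j$ and radii $r_j\to0$. Suppose that, for some $C$, almost every point lies within $Cr_j^a$ of $x_j$ for infinitely many $j$. Then the points lying in infinitely many of the arcs form a set of infinite $a$-dimensional Hausdorff measure in every open arc.

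Proposition \ref{cover} gives $\dim_{\mathrm H}\{d=a\}\le a$ for $a<1$. It also shows that $\{d<a\}$ has zero $a$-dimensional measure for $0<a\le1$, being a countable union of sets of smaller dimension. In particular $\{d=1\}$ has full measure.

Let $0<a<1$, and take $i=\lceil T^{(1-a)/2}\rceil$ in Proposition \ref{low}. For all large $T$ we obtain finitely many arcs of length $T^{-1/2}$, with $CT^{-a/2}$-dense centers, on which $m_T^*\le a\ell/2+6\rho$. A point lying in infinitely many of these arcs has $d\le a$. So $\{d\le a\}\cap J$ has infinite $a$-dimensional measure, and therefore so does $\{d=a\}\cap J$. This argument is deterministic given Proposition \ref{low}, so it applies to all $a$ and $J$ at once.

Finally, take $i=\lceil\sqrt T/\ell\rceil$. The open arcs become dense as $T\to\infty$, and $m_T^*\le\log\ell+6\rho=o(\ell)$ on them. The points lying in infinitely many of them form a dense $G_\delta$ set on which $d=0$. \qed

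\section{The integral test: proof of Theorem \ref{thC} and Corollary \ref{cor}}\label{S5}

We fix $\theta$ and $b\ge1$, and drop $\theta$ from the notation. By \eqref{reduce}, we have to find the upper limit of $(\sqrt t/g(t))^bW_t(b)$.

\subsection{The convergent case}
The process $W_t(1)$ is not a martingale, but it is dominated pathwise by averages of one. For $s\ge0$ and $h\in\R$, put
\[
\Psi_s(h)=2\re\Big(e^{i\theta}\int_1^{e^s}e^{-ihu}\frac{dB_u}{\sqrt u}\Big),\qquad \mu_s=\int_\R e^{\Psi_s(h)-s}\frac{dh}{1+h^2},
\]
and let $\Psi_s=0$ for $s<0$. Then $\mu$ is a nonnegative martingale, so $\sup_s\mu_s<\infty$ almost surely. (By Fatou's lemma, suprema may be taken over rational times, here and below.)

\begin{lemma}\label{fejer}
Almost surely, for all $t\ge2$,
\[
W_t(1)\le Ce^{-t}\Big(1+\sup_{s\geq 0}\mu_s\Big)+C\sup_{s\ge t/2}\mu_s .
\]
\end{lemma}

\begin{proof}
Let $\pi(dU)=\eps^2Ue^{-\eps U}dU$, a probability measure on $(0,\infty)$. We use P\'olya's representation
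\[
e^{-\eps u}=\int(1-u/U)_+\,\pi(dU)\qquad(u\ge0).
\]
The function $(1-|u|/U)_+$ is the Fourier transform of the Fej\'er probability density $k_U(x)=(1-\cos Ux)/(\pi Ux^2)$. So, by the stochastic Fubini theorem,
\[
\Phi^\theta(\eps+ih)=\int(k_U*\Psi_{\log U})(h)\,\pi(dU).
\]
For $U\ge1$ we have $\int_0^1k_U(h-h')\,dh\le C/(1+h'^2)$. Jensen's inequality therefore gives
\[
W_t(1)=\eps\int_0^1e^{\Phi^\theta(\eps+ih)}dh\le\eps+C\int_1^\infty\eps U\,\mu_{\log U}\,\pi(dU).
\]
The measure $\eps U\pi(dU)$ has total mass $2$, and gives mass $O(\eps^{3/2})$ to $\{U\le\eps^{-1/2}\}$. This proves the bound for rational $t$, and continuity of $W_t(1)$ gives the rest.
\end{proof}

Consider the barrier
\[
\Psi_k(h)\le2k+x+3\log(k+1)+3\log(2+|h|).
\]
Apply \eqref{box} to the harmonic extension of $\Psi_k$, on boxes of size $e^{-k}$. It shows that the barrier holds for all integers $k\ge1$ and all $h\in\R$, except with probability $O(e^{-x})$. Let $\mu_s^x$ be the part of $\mu_s$ coming from those $h$ which respect the barrier at all integers $k\le s$. This is a nonnegative supermartingale. Tilting and Lemma \ref{ballot}(a) give $\E\mu_T^x\le C_xT^{-1/2}$, and hence
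\begin{equation}\label{maximal}
\P\Big(\sup_{s\ge T}\mu^x_s>aT^{-1/2}\Big)\le C_x/a\qquad(a>0).
\end{equation}

If the integral in Theorem \ref{thC} converges, then $\sum_j1/g(2^j)<\infty$. Take $a=\delta g(T)$ in \eqref{maximal}. Almost surely $\mu=\mu^x$ for some integer $x$, so the Borel--Cantelli lemma gives $\sup_{s\ge T}\mu_s=o(g(T)/\sqrt T)$ along the powers of $2$. By Lemma \ref{fejer} and the monotonicity of $g$,
\[
\sup_{|s-t|\le1}W_s(1)=o\big(g(t)/\sqrt t\,\big).
\]
Lemma \ref{good}(iii) gives the same bound for $e^{-m_t}$. Then \eqref{interp} yields $W_t(b)=o((g(t)/\sqrt t)^b)$, as required.

\subsection{The divergent case}
Put
\[
\psi(t)=1+\int_1^t\frac{ds}{s\,g(s+1)},\qquad \tilde g(t)=g(t+1)\psi(t),\qquad y_t=\log\frac{\sqrt t}{\tilde g(t)} .
\]
Then $\psi\to\infty$, the function $\tilde g$ is nondecreasing, and $\int_1^\infty dt/(t\tilde g(t))=\infty$. Hence $\sum_te^{y_t}t^{-3/2}$ diverges, where $t$ runs over the integers. The terms with $y_t<0$ have a finite sum.

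For any large $T_0$, choose a finite set $\TT$ of integers $t\ge T_0$ with $0\le y_t\le2\log t$ and
\[
\Sigma:=\sum_{t\in\TT}e^{y_t}t^{-3/2}\ge1 .
\]
Let $N=\sum_{t\in\TT}I(t,\theta,y_t)$, with $\nu=\frac32$. Lemma \ref{two} gives $\E N\ge c\Sigma$ and $\E N^2\le C\Sigma^2+C\Sigma$. So $\P(N>0)\ge c$, uniformly in $T_0$. If $N>0$, then $m_t\le y_t+C$ for some $t\ge T_0$.

Thus $\{\liminf_t(m_t-y_t)<\infty\}$ has positive probability. It is a tail event, so it has probability one. By Lemma \ref{good}(iii), there are a random $c>0$ and arbitrarily large pairs $(s,t)$ with $|s-t|\le1$ and $W_s(b)\ge c(\tilde g(t)/\sqrt t)^b$. Since $\tilde g(t)/g(s)\ge\psi(t)\to\infty$, the upper limit is infinite. This proves Theorem \ref{thC}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $|\beta|<2$, use Theorem \ref{thA}. Now let $|\beta|\ge2$, and suppose that $a_tZ_t(\beta)$ has almost surely a finite positive limit.

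If $|\beta|>2$, then $\kappa_t(\beta)$ differs from a deterministic function by $o(1)$, almost surely. Since it converges in probability, it converges almost surely. This contradicts Theorem \ref{thB}, because its limit points fill the interval $[-\frac34|\beta|,-\frac14|\beta|]$.

If $|\beta|=2$, then Lemma \ref{fejer} and \eqref{maximal} show that $\sqrt t\,e^{-t}Z_t(\beta)$ is bounded in probability. Hence $a_t\ge c\sqrt t\,e^{-t}$ for large $t$. Theorem \ref{thC} with $g=1$ then gives $\limsup_ta_tZ_t(\beta)=\infty$, again a contradiction.
\end{proof}

\end{document}
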